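\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[On continuous homogeneity and indecomposable continua]{On continuous homogeneity and indecomposable plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{54F15, 54F50, 37B45}
\keywords{continuous homogeneity, indecomposable continuum, composant, covering space}

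\begin{abstract}
We show that every continuously homogeneous indecomposable plane continuum is finitely generated, as conjectured by Boro\'nski, Prier, Smith and Sturm. We also show that the homeomorphism group of a hereditarily indecomposable continuum has $2^{\aleph_0}$ orbits whenever the continuum is not tree-like.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hoehn and Oversteegen \cite{HO} completed the list of nondegenerate homogeneous plane continua: they are the circle, the pseudo-arc and the circle of pseudo-arcs. Far less is known when homeomorphisms are replaced by surjections. A continuum $X$ is {\em continuously homogeneous} if for all $x,y \in X$ there is a continuous surjection $f : X \to X$ with $f(x) = y$. All Peano continua have this property, and so do all cones over continua \cite{Kru}.

A natural place to look for obstructions is in covering spaces. A map $\alpha : X \to \Sone = \R/\Z$ determines the infinite cyclic cover
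\[
X_\alpha = \{ (x,t) \in X \times \R : \alpha(x) = t \bmod 1 \}.
\]
We call $X$ {\em finitely generated} if, for every $\alpha$, some continuum in $X_\alpha$ projects onto $X$.\footnote{In \cite{BPSS} the notion is phrased in terms of an essential embedding of $X$ in $\Sone \times [0,1]^\infty$, whose first coordinate is our $\alpha$. Asking for all $\alpha$ is the strongest reading of that definition. For annular continua the notion comes from rotation theory, see \cite{JP}.}
Boro\'nski, Prier, Smith and Sturm \cite[Conjecture 1]{BPSS} proposed the following:
\begin{quote}
Any continuously homogeneous indecomposable planar continuum is finitely generated.
\end{quote}
Here a continuum is {\em indecomposable} if no two of its proper subcontinua cover it. It is {\em hereditarily indecomposable} if all its subcontinua are indecomposable, or equivalently if any two subcontinua that meet are nested.

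The evidence for the conjecture comes from the hereditarily indecomposable case. Rogers \cite{Rog} showed that a homogeneous continuum of this kind is tree-like. Kennedy and Rogers \cite{KR} found uncountably many orbits in the pseudo-circle, and Kuperberg and Gammon \cite{KG} gave a short covering space proof that it is not homogeneous. Sturm \cite{Stu} proved that the pseudo-circle and the pseudo-solenoids are not continuously homogeneous, and in \cite{BPSS} Rogers' theorem is carried over to continuous homogeneity. Most recently, Boro\'nski \cite{Bor} showed that the pseudo-circle and the pseudo-solenoids contain Cantor sets of points that cannot be sent to one another by surjections.

Our main purpose is to prove the conjecture. We use an idea from \cite{Bor}: a surjection can only reproduce at $f(x)$, up to a bounded error, one of countably many growth patterns of lifted subcontinua at $x$, so that Baire's theorem applies. We first carry this out for hereditarily indecomposable continua of any dimension.

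\begin{theorem}\label{thm:HI}
Let $X$ be a hereditarily indecomposable continuum that is not tree-like. Then there is a nondegenerate subcontinuum $Z \subset X$ such that, for each $x \in X$, the set
\[
Z \cap \{ f(x) : f : X \to X \text{ is a continuous surjection} \}
\]
is meager in $Z$.
\end{theorem}

Questions 2 and 3 of \cite{BPSS} ask whether a non-homogeneous hereditarily indecomposable continuum must have infinitely many orbits, and whether infinitely many must mean $2^{\aleph_0}$. We get a positive answer to both for all continua that are not tree-like. The tree-like case is not treated here.

\begin{corollary}\label{cor:orbits}
A hereditarily indecomposable continuum $X$ that is not tree-like contains a Cantor set no point of which is sent to another by a continuous surjection of $X$. In particular, the homeomorphism group of $X$ has exactly $2^{\aleph_0}$ orbits.
\end{corollary}

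Theorem~\ref{thm:HI}, like the results of \cite{Bor, BPSS}, depends on the fact that maps onto hereditarily indecomposable continua are confluent. This tool is lost when $X$ is merely indecomposable. Moreover, the dyadic solenoid is indecomposable and homogeneous, but it is not finitely generated, since its natural cyclic cover is the product of a Cantor set and a line. So any proof of the conjecture has to use the plane.

\begin{theorem}\label{thm:plane}
Every continuously homogeneous indecomposable plane continuum is finitely generated.
\end{theorem}

We show that a counterexample would imitate the solenoid: some composant would wind on and on around a point of the complement while returning to every small disc. The Jordan curve theorem rules this out. Indecomposability cannot be omitted from Theorem~\ref{thm:plane} either, see Remark~\ref{rem:example}.

Section~\ref{sec:lifts} fixes the terminology, introduces the quantities by which we measure lifts, and contains the proofs of Theorem~\ref{thm:HI} and Corollary~\ref{cor:orbits}. Section~\ref{sec:plane} supplies the planar arguments that take the place of confluence, and these lead to Theorem~\ref{thm:plane}.

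\section{Lifts of subcontinua and their growth}\label{sec:lifts}

A {\em continuum} is a nonempty compact connected metric space, and all maps are continuous. Two points of a nondegenerate indecomposable continuum belong to the same {\em composant} if some proper subcontinuum contains both. There are uncountably many composants, and they are dense and pairwise disjoint. The composant of $x$ is the union of an increasing sequence of proper subcontinua containing $x$. We use {\em boundary bumping} in the following form: if a continuum $K$ meets an open set $U$, then every component of $K \setminus U$ meets $\Cl U$. See \cite{Kur, Nad} for these facts.

A surjection $f : Y \to X$ between continua is {\em confluent} if, for each continuum $K \subset X$, every component of $f^{-1}(K)$ is mapped onto $K$. By a theorem of Cook \cite{Cook}, this always holds when $X$ is hereditarily indecomposable.

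Let $G$ be a finite connected graph or a torus, with universal covering $\pi : \tilde G \to G$. For a map $g : Z \to G$ of a compact metric space, put
\[
Z_g = \{ (z,t) \in Z \times \tilde G : g(z) = \pi(t) \}, \qquad \tau(z,t) = z .
\]
The deck group of $\pi$ is torsion-free, and it acts freely and properly on $Z_g$. As $\tilde G$ is contractible, $g$ is {\em inessential} (null-homotopic) on a compact set $K$ exactly when $g|_K$ has a lift $\tilde g : K \to \tilde G$. If $K$ is such a set and is connected, then the components of $\tau^{-1}(K)$ are the graphs of these lifts.

A map from a closed subset into $G$ extends to a neighborhood, and a map into $G$ that is inessential on a closed set is inessential on a neighborhood of it. It follows that $g$ is inessential if it is so on every component of $Z$. It also follows that an essential map is essential on some minimal subcontinuum.

For the rest of this section $G$ is a simplicial graph with edges of length $1$. Then $\tilde G$ is a tree, and we write $|a - b|$ for its path metric.

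\begin{defi}\label{df:growth}
Let $K$ be a continuum on which $g$ has a lift $\tilde g$, and let $z \in K$. Set
\begin{gather*}
d_g(K) = \diam \tilde g(K), \qquad r_g(z,K) = \max_{w \in K} |\tilde g(w) - \tilde g(z)|, \\
e_g(z,K) = d_g(K) - r_g(z,K).
\end{gather*}
\end{defi}

These numbers do not depend on the lift. The last one tells how centrally $z$ is placed. It equals $0$ if $\tilde g(z)$ is an end of a longest segment in the tree $\tilde g(K)$, and it equals $d_g(K)/2$ if $\tilde g(z)$ is the midpoint of such a segment.

\begin{lemma}\label{lem:monotone}
If $z \in K \subset K'$ and $g$ is inessential on the continuum $K'$, then $d_g(K) \le d_g(K')$ and $e_g(z,K) \le e_g(z,K')$.
\end{lemma}

\begin{proof}
The first inequality is clear. Fix a lift on $K'$ and let $o = \tilde g(z)$. Choose $a,b \in \tilde g(K)$ with $|a-b| = d_g(K)$, and $c \in \tilde g(K')$ with $|o-c| = r_g(z,K')$. The four-point inequality for trees gives
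\[
|a-b| + |o-c| \le \max\{ |a-c| + |o-b|,\ |b-c| + |o-a| \}.
\]
The right-hand side is at most $d_g(K') + r_g(z,K)$, which proves the second inequality.
\end{proof}

\begin{lemma}\label{lem:large}
Let $Z$ be a hereditarily indecomposable continuum, and let $g : Z \to G$ be essential, but inessential on all proper subcontinua. For every nonempty open $U \subset Z$ there is $R \ge 0$ with the following property. For each $\Delta > 0$ there are a proper subcontinuum $K$ and points $z, z' \in K \cap U$ such that
\[
d_g(K) \ge \Delta, \qquad e_g(z,K) \le R, \qquad e_g(z',K) \ge \Delta/2 - R .
\]
\end{lemma}

\begin{proof}
We first show that $d_g$ is unbounded on the proper subcontinua of $Z$. Suppose it is bounded. For $\hat z \in Z_g$, let $\Gamma(\hat z)$ be the union of the graphs through $\hat z$ of lifts of $g|_K$, where $K$ runs over the proper subcontinua containing $\tau(\hat z)$. Then $\Cl \Gamma(\hat z)$ is a continuum, and it projects onto $Z$ because composants are dense. By Zorn's lemma there is a minimal continuum $L \subset Z_g$ with $\tau(L) = Z$.

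Since $\tau|_L$ is confluent, $L$ contains $\Gamma(\hat z)$ for each $\hat z \in L$, and so $L = \Cl \Gamma(\hat z)$ by minimality. If $L$ contains both $\hat z$ and $\gamma \hat z$ for a deck transformation $\gamma$, then $\gamma L = \Cl \Gamma(\gamma \hat z) = L$. As $L$ is compact, $\gamma$ has finite order and is therefore trivial. Hence $\tau|_L$ is a homeomorphism onto $Z$. Its inverse provides a lift of $g$, a contradiction.

Now choose a nonempty open set $U'$ with $\Cl U' \subset U$. The map $g$ is inessential on each component of $Z \setminus U'$, so it has a lift on this compact set. Hence there is $R$ such that $d_g \le R$ for all continua in $Z \setminus U'$. Take a proper subcontinuum $K$ with $d_g(K) > \max\{\Delta, R\}$. It meets $U'$. By boundary bumping, for each $w \in K$ there is a point $z \in K \cap U$ with $|\tilde g(w) - \tilde g(z)| \le R$, and then $|e_g(w,K) - e_g(z,K)| \le R$. Apply this to points $w$ for which $\tilde g(w)$ is an end, respectively the midpoint, of a longest segment in $\tilde g(K)$.
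\end{proof}

These two lemmas give the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:HI}]
Some closed subset of $X$ has an essential map to a graph $G$. If $\dim X = 1$, this is the theorem of Case and Chamberlin \cite{CaCh} that a one-dimensional continuum is tree-like if and only if all its maps to finite graphs are inessential. If $\dim X \ge 2$, then some map from a closed subset to $\Sone$ does not extend over $X$, and such a map is essential by the homotopy extension theorem. Passing to a minimal subcontinuum, we obtain $Z \subset X$ and $g : Z \to G$ as in Lemma~\ref{lem:large}.

Fix $x \in X$ and a countable base of $X$. Consider the countably many pairs $(N,\varphi)$ in which $N$ is a finite union of closures of basic sets, $x \in N$, and $\varphi$ belongs to a fixed countable dense set of maps $N \to G$. Let $\Pi(N,\varphi) \subset \R^2$ consist of the points $(d_\varphi(K'), e_\varphi(x,K'))$, where $K'$ is a continuum with $x \in K' \subset N$ on which $\varphi$ is inessential. The continua containing $x$ are nested, so Lemma~\ref{lem:monotone} yields
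\begin{equation}\label{eq:chain}
(d,e),\, (d',e') \in \Pi(N,\varphi) \text{ and } d < d' \quad \Longrightarrow \quad e \le e' .
\end{equation}
Let $E(N,\varphi)$ be the set of $z \in Z$ such that, for every proper subcontinuum $K$ of $Z$ containing $z$, the point $(d_g(K), e_g(z,K))$ has distance at most $1$ from $\Pi(N,\varphi)$ in the maximum norm.

Let $f : X \to X$ be a surjection with $z = f(x) \in Z$. The map $g \circ f$ extends from $f^{-1}(Z)$ to one of the sets $N$, and we choose $\varphi$ within $1/4$ of this extension. Given a proper subcontinuum $K \ni z$ of $Z$, let $K'$ be the component of $f^{-1}(K)$ containing $x$. By confluence, $f(K') = K$. If $\tilde g$ lifts $g|_K$, then $\varphi|_{K'}$ has a lift within $1/4$ of $\tilde g \circ f$. Therefore
\[
|d_\varphi(K') - d_g(K)| \le 1/2 \quad \text{and} \quad |e_\varphi(x,K') - e_g(z,K)| \le 1,
\]
so $z \in E(N,\varphi)$. It remains to see that each set $E = E(N,\varphi)$ is closed and has empty interior in $Z$.

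Let $z_n \in E$ converge to $z$, and let $K \ni z$ be a proper subcontinuum of $Z$. Take a Whitney map $\mu$ on the hyperspace of subcontinua of $Z$, and continua $K_n \ni z_n$ with $\mu(K_n) = \mu(K)$. Any Hausdorff limit of the $K_n$ contains $z$ and has the same Whitney size as $K$. It is nested with $K$, so it equals $K$. Since $g$ lifts on a neighborhood of $K$, we get $d_g(K_n) \to d_g(K)$ and $e_g(z_n,K_n) \to e_g(z,K)$. Thus $z \in E$.

Finally, suppose that $E$ contains a nonempty open set $U \subset Z$, and take $R$ from Lemma~\ref{lem:large}. Using $\Delta = 4R + 6$ and the point $z'$, we find $(d,e) \in \Pi(N,\varphi)$ with $e \ge R + 2$. Using $\Delta = d + 2$ and the point $z$, we find $(d',e') \in \Pi(N,\varphi)$ with $d' > d$ and $e' \le R + 1$. This violates \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
We argue as in \cite[Section 5]{Bor}. The set of pairs $(z,z') \in Z \times Z$ such that $z' = f(z)$ for some surjection $f$ of $X$ is analytic, so it has the Baire property. Its vertical sections are meager by Theorem~\ref{thm:HI}, so it is meager by the Kuratowski--Ulam theorem \cite[8.41]{Kec}. By Mycielski's theorem \cite[19.1]{Kec}, a meager relation on a nonempty perfect Polish space contains no pair of distinct points of a suitable Cantor set. Distinct points of this Cantor set lie in distinct orbits of the homeomorphism group of $X$.
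\end{proof}

\section{Continuously homogeneous plane continua}\label{sec:plane}

In this section $X \subset \CC$ is a nondegenerate indecomposable continuum. For $p \in \CC$ define $\theta_p : \CC \setminus \{p\} \to \Sone$ by $\theta_p(z) = \frac{1}{2\pi}\arg(z - p)$. We need the classical theorem of Borsuk and Eilenberg (see \cite{Kur}) that every map from a compact set $K \subset \CC$ to $\Sone$ is homotopic to a finite integer combination of maps $\theta_p$, with the points $p$ in bounded components of $\CC \setminus K$. In particular, if $K$ does not separate the plane, then all maps from $K$ to tori are inessential.

Call a composant of $X$ {\em acyclic} if no continuum contained in it separates the plane. We begin with two elementary facts of plane topology.

\begin{lemma}\label{lem:acyclic}
All but countably many composants of $X$ are acyclic.
\end{lemma}

\begin{proof}
Let $K$ be a proper subcontinuum that separates $\CC$. A composant that misses $K$ lies in one component $D$ of $\CC \setminus K$. This composant is dense, so $X \subset D \cup K$. Any other component of $\CC \setminus K$ is therefore a component of $\CC \setminus X$ whose boundary lies in $K$. Since $\CC \setminus X$ has countably many components and the composants are disjoint, the lemma follows.
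\end{proof}

We identify the universal covering of $\CC \setminus \{p\}$ with the map $(u,t) \mapsto p + e^{u + 2\pi i t}$ on $\R^2$. Discs are always round, closed and of positive radius.

\begin{lemma}\label{lem:jordan}
Let $V$ be a disc not containing $p$, with lifts $V_n = V_0 + (0,n)$, $n \in \Z$. Let $A \subset \R^2$ be a continuum on which the covering map is injective. Then $\{ n : A \cap V_n \ne \emptyset \}$ is a set of consecutive integers.
\end{lemma}

\begin{proof}
Suppose that $A$ misses $V_m$ but meets both $\bigcup_{n < m} V_n$ and $\bigcup_{n > m} V_n$. The covering map is locally injective and $A$ is compact, so the map is injective on a connected open neighborhood of $A$ that misses $V_m$. This neighborhood contains an arc that joins the two unions and meets them only in its endpoints. The arc projects to an arc that meets $V$ only in its endpoints. Adding the chord between them, we get a Jordan curve whose winding number around $p$ has absolute value at least $2$. No such curve exists.
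\end{proof}

Now fix points $p_1, \dots, p_k$ in bounded components of $\CC \setminus X$, and let $\theta = (\theta_{p_1}, \dots, \theta_{p_k}) : X \to \R^k/\Z^k$. All discs below are taken to miss these points. Write $t = (t_1, \dots, t_k)$ for the second coordinate on $X_\theta \subset X \times \R^k$. The {\em width} $w(L)$ of a set $L \subset X_\theta$ is the diameter of $t(L)$ in the maximum norm. The map
\[
\psi_j : X_\theta \to \R^2, \qquad \psi_j(z,t) = (\log|z - p_j|,\ t_j),
\]
lifts $\tau$ to the universal cover of $\CC \setminus \{p_j\}$.

In the next two lemmas we assume, aiming at a contradiction, that
\begin{equation}\label{eq:star}
\begin{gathered}
X \text{ is continuously homogeneous, and} \\
\tau(L) \ne X \text{ for every continuum } L \subset X_\theta .
\end{gathered}
\end{equation}
Thus each continuum in $X_\theta$ projects into a single composant.

Fix a point $x$ in an acyclic composant $\kappa = \bigcup_n K_n$, where $x \in K_1 \subset K_2 \subset \cdots$ are continua. For a surjection $f : X \to X$, the map $\theta \circ f$ is inessential on every $K_n$. So there is a unique function $h^f : \kappa \to \R^k$, continuous on each $K_n$, with
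\[
h^f(x) = 0 \quad \text{and} \quad \theta(f(z)) = \theta(f(x)) + h^f(z) \bmod \Z^k .
\]
For $\hat y \in \tau^{-1}(f(x))$, the sets
\begin{equation}\label{eq:Ln}
L_n(f,\hat y) = \{ (f(z),\ t(\hat y) + h^f(z)) : z \in K_n \}
\end{equation}
form an increasing sequence of continua in $X_\theta$ containing $\hat y$. The union of their projections is $f(\kappa)$, which is dense in $X$. It follows that $h^f$ is unbounded, since otherwise $\Cl \bigcup_n L_n(f,\hat y)$ would be a continuum projecting onto $X$.

The first of the two lemmas says that, along a suitable composant, a continuum cannot wind much while avoiding a given disc.

\begin{lemma}\label{lem:cut}
Assume \eqref{eq:star}. There is an acyclic composant $\lambda$ with the following property. For every disc $V$ whose interior meets $X$, there is $R(V) < \infty$ such that $w(L) \le R(V)$ for all continua $L \subset \tau^{-1}(\lambda \setminus \Int V)$.
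\end{lemma}

\begin{proof}
For $1 \le j \le k$, let $y_j$ be a point of $X$ nearest to $p_j$. Let $y_0$ be a point of $X$ with maximal real part. The half-open segment $S_j = (p_j, y_j]$ meets $X$ only in $y_j$. The ray $S_0 = y_0 + [0,\infty)$ meets $X$ only in $y_0$, and it contains none of the $p_j$. By Lemma~\ref{lem:acyclic} there is an acyclic composant $\lambda$ containing none of $y_0, \dots, y_k$.

Given $V$, choose a disc $V' \subset \Int V$ whose interior meets $X$. Each $y_j$, $0 \le j \le k$, is the image of $x$ under a surjection. So \eqref{eq:Ln} provides a continuum $A_j \subset X_\theta$ such that $\tau(A_j)$ contains $y_j$ and meets $V'$. By \eqref{eq:star}, $\tau(A_j)$ lies in the composant of $y_j$, and hence misses $\lambda$.

Fix $j \ge 1$ and work in the universal cover $\R^2$ of $\CC \setminus \{p_j\}$. Consider the following five sets, in this order: a lift of $S_j$, the continuum $\psi_j(A_j)$, a lift of $V'$, the continuum $\psi_j(A_0)$, and a lift of $S_0$. Translate them vertically by integers so that each meets the next, and call their union $J$. The three middle sets are compact. The first is a horizontal half-line on which $u \to -\infty$. On the last, $u$ increases to $+\infty$ while $t$ stays bounded. So $J$ is a closed connected set that runs from left to right through some strip $\R \times [-b_j, b_j]$. Its projection to $\CC$ is $S_j \cup \tau(A_j) \cup V' \cup \tau(A_0) \cup S_0$, which misses $\lambda \setminus \Int V$.

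Let $L \subset \tau^{-1}(\lambda \setminus \Int V)$ be a continuum. Then $\psi_j(L)$ misses all vertical integer translates of $J$. If the interval $t_j(L)$ were longer than $2b_j + 1$, one of these translates would lie in the strip $\R \times t_j(L)$. In a sufficiently wide rectangle $[-M,M] \times t_j(L)$, it would join the left side to the right side, while $\psi_j(L)$ joins the bottom to the top. Two such continua must meet. Hence we can take $R(V) = \max_j (2b_j + 1)$.
\end{proof}

The second lemma says that one can wind in a fixed direction, at a bounded cost, starting from any point of $\lambda$.

\begin{lemma}\label{lem:climb}
Assume \eqref{eq:star}, and let $\lambda$ be as in Lemma~\ref{lem:cut}. There are $j \in \{1, \dots, k\}$, $s \in \{-1,1\}$ and $a < \infty$ such that every $\hat y \in \tau^{-1}(\lambda)$ lies in a continuum $L \subset \tau^{-1}(\lambda)$ with
\[
w(L) \le a \quad \text{and} \quad \max_L\, s\, t_j \ge s\, t_j(\hat y) + 1 .
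\]
\end{lemma}

\begin{proof}
There are only countably many homotopy classes of maps $X \to \R^k/\Z^k$. Choose surjections $f_1, f_2, \dots$ of $X$ such that, for every surjection $f$, the map $\theta \circ f$ is homotopic to some $\theta \circ f_m$. Since $h^{f_m}$ is unbounded, there are an index $j_m$ and a sign $s_m$ such that $s_m h^{f_m}_{j_m}$ is unbounded from above. For $m, B, D \in \N$ choose $n = n(m,B,D)$ with
\[
\max_{K_n}\, s_m h^{f_m}_{j_m} \ge D + B,
\]
and put $a(m,B,D) = \diam h^{f_m}(K_n) + 2B$.

Let $E(m,B)$ be the set of $y \in X$ such that, for every $D \in \N$, some (equivalently, every) point $\hat y \in \tau^{-1}(y)$ lies in a continuum $L \subset X_\theta$ with
\begin{equation}\label{eq:E}
w(L) \le a(m,B,D) \quad \text{and} \quad \max_L\, s_m t_{j_m} \ge s_m t_{j_m}(\hat y) + D .
\end{equation}
This set is closed. Indeed, if $y_i \to y$ with $y_i \in E(m,B)$, choose lifts $\hat y_i \to \hat y$. For fixed $D$ the corresponding continua lie in one compact subset of $X_\theta$, and a Hausdorff limit of a subsequence satisfies \eqref{eq:E} for $\hat y$.

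The sets $E(m,B)$ cover $X$. To see this, write a given point as $y = f(x)$ with $f$ a surjection. For some $m$ there is a map $v : X \to \R^k$ with $\theta \circ f - \theta \circ f_m = v \bmod \Z^k$. Then $h^f - h^{f_m} = v - v(x)$ on $\kappa$, and the norm of this function is bounded by some $B \in \N$. The continuum $L_{n(m,B,D)}(f,\hat y)$ now satisfies \eqref{eq:E} for each $D$.

By Baire's theorem there are $m$, $B$ and a disc $V$ whose interior meets $X$, such that $V \cap X \subset E(m,B)$. Put $j = j_m$ and $s = s_m$. Fix an integer $D \ge R(V) + 1$, and let $a = R(V) + a(m,B,D)$.

Take $\hat y \in \tau^{-1}(\lambda)$ and let $y = \tau(\hat y)$. We claim that a continuum $L'$ of width at most $R(V)$ joins $\hat y$ to a point $\hat z \in \tau^{-1}(V)$. If $y \in V$, take $L' = \{\hat y\}$. Otherwise, since $\lambda$ is dense, some continuum in $\lambda$ contains $y$ and meets $\Int V$. Boundary bumping gives a continuum in $\lambda \setminus \Int V$ that contains $y$ and meets $V$. It does not separate the plane, so it lifts to a continuum $L'$ through $\hat y$, and Lemma~\ref{lem:cut} bounds its width.

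Let $L''$ be a continuum satisfying \eqref{eq:E} for the point $\hat z$. Then $L = L' \cup L''$ has width at most $a$, and
\[
\max_L\, s\, t_j \ge s\, t_j(\hat z) + D \ge s\, t_j(\hat y) - R(V) + D \ge s\, t_j(\hat y) + 1 .
\]
Finally, $\tau(L) \subset \lambda$ by \eqref{eq:star}.
\end{proof}

We now play the two lemmas against each other, in the manner of the Poincar\'e--Bendixson theorem.

\begin{proposition}\label{prop:torus}
If $X$ is continuously homogeneous, then some continuum in $X_\theta$ projects onto $X$.
\end{proposition}

\begin{proof}
Otherwise \eqref{eq:star} holds, and we have $\lambda$, $j$, $s$ and $a$ as in Lemmas~\ref{lem:cut} and~\ref{lem:climb}. Every continuum $L \subset \tau^{-1}(\lambda)$ is the graph of a lift of $\theta|_{\tau(L)}$, because $\tau(L)$ does not separate the plane. In particular, $\tau$ is injective on $L$.

Pick $\hat y_0 \in \tau^{-1}(\lambda)$ and define the height $\eta = s\,(t_j - t_j(\hat y_0))$ on $X_\theta$. Repeated use of Lemma~\ref{lem:climb} gives points $\hat y_n$ and continua $M_n \subset \tau^{-1}(\lambda)$, $n \ge 0$, with
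\[
\hat y_n, \hat y_{n+1} \in M_n, \qquad w(M_n) \le a, \qquad \eta(\hat y_{n+1}) \ge \eta(\hat y_n) + 1 .
\]
Thus $\eta \ge n - a$ on $M_n$. Fix an integer $N \ge a + 3$ and let $L^- = M_0 \cup \dots \cup M_N$.

As $\tau$ is injective on the compact set $L^-$, there is a disc $V$ centered at $\tau(\hat y_0)$ such that $|\eta| < 1/4$ on $L^- \cap \tau^{-1}(V)$. Let $V_n = V_0 + (0,n)$ be its lifts to the universal cover of $\CC \setminus \{p_j\}$, numbered so that $\psi_j(\hat y_0) \in V_0$. After shrinking $V$, we may assume that $|t - t_j(\hat y_0) - n| < 1/4$ for all $(u,t) \in V_n$.

Choose an integer $N' > N + R(V)$ and let $L^+ = M_N \cup \dots \cup M_{N'}$. This continuum has width greater than $R(V)$, so it meets $\tau^{-1}(V)$ by Lemma~\ref{lem:cut}. Moreover $\eta \ge 3$ on $L^+$.

Now $L^- \cup L^+$ is a continuum in $\tau^{-1}(\lambda)$, so the covering map is injective on the continuum $A = \psi_j(L^- \cup L^+)$. The part $\psi_j(L^-)$ meets $V_0$ and no other $V_n$. The part $\psi_j(L^+)$ meets at least one $V_n$, and only those with $sn \ge 3$. This contradicts Lemma~\ref{lem:jordan}.
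\end{proof}

The conjecture follows.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $X \subset \CC$ be indecomposable and continuously homogeneous, and let $\alpha : X \to \Sone$ be a map. If $\alpha$ is inessential, the graph of a lift is a continuum in $X_\alpha$ that projects onto $X$. Otherwise $X$ is nondegenerate, and
\[
\alpha = n_1 \theta_{p_1} + \dots + n_k \theta_{p_k} + v \bmod 1
\]
for some points $p_j$ in bounded components of $\CC \setminus X$, integers $n_j$ and a map $v : X \to \R$. The formula
\[
(z,t) \mapsto (z,\ n_1 t_1 + \dots + n_k t_k + v(z))
\]
defines a map $X_\theta \to X_\alpha$ that commutes with the projections to $X$. It carries the continuum from Proposition~\ref{prop:torus} to a continuum in $X_\alpha$ that projects onto $X$.
\end{proof}

\begin{remark}\label{rem:example}
Theorem~\ref{thm:plane} fails for decomposable continua. Let $C \subset [0,1]$ be the middle-third Cantor set. On each gap $(b,b')$ of $C$ put
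\[
H(r) = \frac{(b'-b)^2}{(r-b)(b'-r)},
\]
and let
\[
Y = (C \times \Sone) \cup \{ (r,\ H(r) \bmod 1) : r \in [0,1] \setminus C \} \subset [0,1] \times \Sone .
\]
This is a decomposable plane continuum, made of a Cantor set of concentric circles with a spiral in each gap.

Let $\alpha$ be the second coordinate, and view $Y_\alpha$ as a subset of $[0,1] \times \R$. The graph of $H + n$ over a gap, for $n \in \Z$, meets $Y_\alpha \cap \{ |t| \le B \}$ in a compact and relatively open set. So a continuum in $Y_\alpha$ that contains a point over a gap stays over that gap. Hence $Y$ is not finitely generated.

Nevertheless $Y$ is continuously homogeneous. Let $x, y \in Y$ have first coordinates $r_0$ and $r_1$. Affine bijections between gaps preserve $H$, so after applying the symmetry $r \mapsto 1-r$ we may assume $r_0 \le 1/2$. If $r_1 \in C$, put $c = r_1$ and $\rho \equiv c$. If not, let $\rho$ be the increasing affine map of $(7/9, 8/9)$ onto the gap containing $r_1$, and let $c$ be the right end of that gap. Define $f : Y \to Y$ by
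\[
f(r,\phi) =
\begin{cases}
y & \text{if } 0 \le r \le 7/9, \\
(\rho(r),\ \phi) & \text{if } 5/6 \le r < 8/9, \\
(\min\{c,\ 25 - 27r\},\ \phi) & \text{if } 8/9 \le r \le 25/27, \\
(0,\ \phi) & \text{if } 25/27 \le r \le 26/27, \\
(27r - 26,\ \phi) & \text{if } 26/27 \le r \le 1 .
\end{cases}
\]
The point of $Y$ over $5/6$ is sent to the circle or spiral that contains $y$. So over $(7/9, 5/6]$ we can let $f$ follow a path from $y$ to the image of that point, constant for $r$ near $7/9$. The resulting map is continuous, it is onto by the last line of the formula, and $f(x) = y$.
\end{remark}

\end{document}
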